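\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of a semi-stable limit theorem\\ arising in sampling of finite point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the points of a finite point process are sampled independently, the usual estimator of its size distribution can have infinite variance. Chaudhuri and Pipiras found its limit by proving that a class of discrete random variables of alternating sign is attracted to semi-stable laws. We give a short, self-contained proof of their theorem. The characteristic function is written as an integral of the rescaled quantile function, and dominated convergence yields the limit law together with its location parameter. No criterion for domains of attraction and no theory of regular variation is used, and the assumptions are slightly weakened.
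\end{abstract}

\section{Introduction}

We begin with the sampling problem from which the theorem comes. We then discuss its existing proof and the argument that replaces it here.

Let $W\ge1$ be the number of points of a finite point process, for instance the number of packets in a network flow, and let $f_W$ be its probability mass function. If each point is kept independently with probability $q\in(0,1)$, the observed size is $W_q=\operatorname{Bin}(W,q)$. Given independent copies $W_q^{(1)},\ldots,W_q^{(N)}$ of $W_q$, Hohn and Veitch \cite{HV} proposed to estimate $f_W(w)$ by
\begin{equation}\label{e:est}
\widehat f_W(w)=\frac1N\sum_{j=1}^N\binom{W_q^{(j)}}{w}\frac{(q-1)^{W_q^{(j)}-w}}{q^{W_q^{(j)}}}.
\end{equation}
Antunes and Pipiras \cite{AP} proved asymptotic normality when the summands have finite variance. For $q<1/2$, the variance can be infinite even if $W$ is geometric. Up to a fixed sign, the summands then have the form
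\begin{equation}\label{e:X}
X=L(\e^{W_q})\,\e^{\beta W_q}(-1)^{W_q},
\end{equation}
with $\beta>0$ and $L$ slowly varying. The main result of Chaudhuri and Pipiras \cite[Theorem 3.1]{CP} says that, if $W_q$ has nearly geometric tails, normalized sums of such variables converge along an explicit subsequence to an explicit semi-stable law.

The only earlier proof that we know is the one in \cite{CP}. It verifies the characterization of semi-stable domains of attraction due to Grinevich and Khokhlov \cite{GK} and Megyesi \cite{Me}. Each tail of $X$ has to be expressed through a power, a slowly varying function, a periodic function and an error term. This takes several auxiliary inverse functions and five lemmas. The subsequence is identified by a further argument, and the centering and location are taken from Cs\"org\H{o} and Megyesi \cite{CM}.

We avoid this decomposition by working with the quantile function of $X$. It is a step function whose values and jump points are given directly by the assumptions. After rescaling, it converges because three ratios of consecutive terms converge, and a ratio test bounds it by a power function. Dominated convergence then finishes the proof. The other results used are L\'evy's continuity theorem and the fact that the L\'evy--Khintchine formula defines a distribution.

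The ingredients have a history. Describing limits of sums by rescaled quantile functions, with the centering and location used below, is the method of Cs\"org\H{o}, Haeusler and Mason \cite{CHM}. It was developed for semi-stable laws in \cite{Me,CM}, and combined with characteristic functions by Kevei and Cs\"org\H{o} \cite{KC}. Berkes \cite{Be} traces the use of quantiles back to L\'evy. Direct computations of the characteristic function, for $W_q$ exactly geometric, $L$ constant and no alternating sign, are due to Martin-L\"of \cite{ML} and Gut and Martin-L\"of \cite{GM}. Our power bound is a discrete relative of Potter's bounds \cite[Theorem 1.5.6]{BGT}. No result of these works is assumed. What we add is the direct argument for the whole class \eqref{e:X}.

Section~\ref{s:prelim} fixes the notation for semi-stable laws. Section~\ref{s:main} contains the theorem, its proof, and a consequence concerning the centering. Section~\ref{s:appl} returns to the estimator \eqref{e:est}.

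\section{Preliminaries on semi-stable laws}\label{s:prelim}

\begin{definition}
A distribution $\mu$ on $\mathbb R$ is \emph{semi-stable} if its characteristic function $\widehat\mu$ has no zeros and $\widehat\mu(t)^r=\widehat\mu(bt)\e^{\ii ct}$ for all $t$, with some constants $r,b\in(0,1)$ and $c\in\mathbb R$.
\end{definition}

Let $\Lambda$ be a nonzero measure on $\mathbb R\setminus\{0\}$ with tails
\begin{equation}\label{e:tails}
\Lambda((-\infty,-x))=\frac{M_L(-x)}{x^{\alpha}},\qquad
\Lambda((x,\infty))=\frac{M_R(x)}{x^{\alpha}},\qquad x>0,
\end{equation}
where $\alpha\in(0,2)$ and the bounded functions $M_L,M_R$ have a common multiplicative period $1/b>1$. Then $\int\min(1,x^2)\,\Lambda(\mathrm dx)<\infty$. So, for every \emph{location parameter} $\eta\in\mathbb R$,
\begin{equation}\label{e:LK}
\log\widehat\mu(t)=\ii\eta t+\int\Bigl(\e^{\ii tx}-1-\frac{\ii tx}{1+x^2}\Bigr)\Lambda(\mathrm dx)
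\end{equation}
defines an infinitely divisible law $\mu$ with no Gaussian part. The map $x\mapsto bx$ sends $\Lambda$ to $b^\alpha\Lambda$. Hence $\log\widehat\mu(bt)-b^\alpha\log\widehat\mu(t)$ is a real multiple of $\ii t$, and $\mu$ is semi-stable.

The inverses of the tails of $\Lambda$ are, for $s>0$ and with $\inf\emptyset=0$,
\[
\psi_1(s)=\inf\{x<0:\Lambda((-\infty,x))>s\},\qquad
\psi_2(s)=\inf\{x<0:\Lambda((-x,\infty))>s\}.
\]
Both are $O(s^{-1/\alpha})$. The location parameter of interest is
\begin{equation}\label{e:eta}
\eta=\Theta(\psi_1)-\Theta(\psi_2),\qquad
\Theta(\psi)=\int_0^1\frac{\psi(s)}{1+\psi(s)^2}\dd s-\int_1^\infty\frac{\psi(s)^3}{1+\psi(s)^2}\dd s.
\end{equation}

Finally, the quantile function of a random variable $X$ is $Q(u)=\inf\{y:P(X\le y)\ge u\}$, $0<u<1$. If $U$ is uniform on $(0,1)$, then $Q(U)$ has the law of $X$. Moreover, $P(X<y)<u$ implies $Q(u)\ge y$, and $u\le P(X\le y)$ implies $Q(u)\le y$. A sum of $k$ copies of $X$ will be centered by
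\begin{equation}\label{e:B}
B_k=k\int_{1/k}^{1-1/k}Q(u)\dd u.
\end{equation}

\section{General results concerning semi-stable domain of attraction}\label{s:main}

We write $[x]$ for the integer part of $x$, and $\lceil x\rceil$ for the least integer not below $x$.

\begin{theorem}\label{t:main}
Let $\nu,\beta>0$ satisfy $\alpha:=\nu/(2\beta)<2$. Let $W_q$ take values in $\{0,1,2,\ldots\}$ and satisfy, for integers $m\ge1$,
\begin{equation}\label{e:p}
\begin{aligned}
p_m^+&:=P(W_q\ge 2m,\ W_q\text{ is even})=h_1(m)\e^{-\nu m},\\
p_m^-&:=P(W_q\ge 2m+1,\ W_q\text{ is odd})=h_2(m)\e^{-\nu m}.
\end{aligned}
\end{equation}
Let $X,X_1,X_2,\ldots$ be i.i.d., with $X$ given by \eqref{e:X}. Suppose that $h_1(m)$ and $L(\e^m)$ are positive for large $m$ and that, as $m\to\infty$,
\begin{equation}\label{e:hyp}
\frac{h_2(m)}{h_1(m)}\to c_1\in[0,\infty),\qquad
\frac{h_1(m+1)}{h_1(m)}\to1,\qquad
\frac{L(\e^{m+1})}{L(\e^m)}\to1.
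\end{equation}
Set
\begin{equation}\label{e:kA}
k_n=\biggl\lceil\frac{\e^{(n-1)\nu}}{h_1(n-1)}\biggr\rceil,\qquad
A_{k_n}=L(\e^{2n-2})\e^{2\beta(n-1)},
\end{equation}
and let $B_{k_n}$ be given by \eqref{e:B}. Then
\begin{equation}\label{e:conv}
\frac1{A_{k_n}}\Biggl\{\sum_{j=1}^{k_n}X_j-B_{k_n}\Biggr\}\stackrel{d}{\to}Y,
\end{equation}
where $Y$ has the non-Gaussian semi-stable law \eqref{e:tails}--\eqref{e:LK} with location parameter \eqref{e:eta} and, for $x>0$,
\begin{equation}\label{e:M}
M_L(-x)=c_1\e^{-\nu\left(\left[\frac12+\frac{\log x}{2\beta}\right]-\frac{\log x}{2\beta}\right)},\qquad
M_R(x)=\e^{-\nu\left(\left[\frac{\log x}{2\beta}\right]+1-\frac{\log x}{2\beta}\right)}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{CP} has the same conclusion. In place of the last two limits in \eqref{e:hyp}, it assumes that $h_1(ax)/h_1(x)\to1$ as $x\to\infty$ and $a\to1$, and that $L$ is slowly varying with $L(\e^m)$ ultimately increasing. These assumptions imply ours: take $x=m$ and $a=1+1/m$, and apply the definition of slow variation.
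\end{remark}

\begin{proof}
The functions \eqref{e:M} are bounded and have multiplicative period $\e^{2\beta}$. By \eqref{e:tails}, the measure $\Lambda$ consists of the masses $(1-\e^{-\nu})\e^{-\nu j}$ at $\e^{2\beta j}$ and $c_1(1-\e^{-\nu})\e^{-\nu j}$ at $-\e^{\beta(2j+1)}$, $j\in\mathbb Z$. Thus
\begin{equation}\label{e:psi}
\begin{aligned}
\psi_1(s)&=-\e^{\beta(2j+1)}&&\text{if }c_1\e^{-\nu(j+1)}\le s<c_1\e^{-\nu j},\\
\psi_2(s)&=-\e^{2\beta j}&&\text{if }\e^{-\nu(j+1)}\le s<\e^{-\nu j},
\end{aligned}
\end{equation}
and $\psi_1\equiv0$ if $c_1=0$.

Put $x_m=L(\e^m)\e^{\beta m}$, so that $X=(-1)^{W_q}x_{W_q}$. Since $x_{m+1}/x_m\to\e^\beta>1$, we have $x_m\to\infty$ and
\begin{equation}\label{e:record}
x_m>\max_{l<m}|x_l|\qquad\text{for all large }m.
\end{equation}
We consider the $(n+1)$th term of \eqref{e:conv} and abbreviate $k=k_{n+1}=\lceil1/p_n^+\rceil$, $A=A_{k_{n+1}}=x_{2n}$ and $B=B_k$. As $p_n^+\to0$, we have $kp_n^+\to1$. So \eqref{e:hyp} gives, for each fixed $j\in\mathbb Z$,
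\begin{equation}\label{e:limits}
x_{2n+j}/A\to\e^{\beta j},\qquad kp_{n+j}^+\to\e^{-\nu j},\qquad kp_{n+j}^-\to c_1\e^{-\nu j}.
\end{equation}
The rescaled quantile functions are
\[
\psi_{n,1}(s)=\frac{Q(s/k)}{A},\qquad \psi_{n,2}(s)=-\frac{Q(1-s/k)}{A},\qquad 0<s<k/2,
\]
extended by $0$ for $s\ge k/2$.

\medskip
\emph{Step} 1 (showing that $\psi_{n,i}\to\psi_i$ almost everywhere, $i=1,2$): By \eqref{e:record}, for large $m$,
\[
Q(u)=-x_{2m+1}\ \text{ if }p_{m+1}^-<u<p_m^-,\qquad
Q(1-u)=x_{2m}\ \text{ if }p_{m+1}^+<u<p_m^+.
\]
Let $\e^{-\nu(j+1)}<s<\e^{-\nu j}$. By \eqref{e:limits}, $p_{n+j+1}^+<s/k<p_{n+j}^+$ for large $n$, and therefore $\psi_{n,2}(s)=-x_{2n+2j}/A\to\psi_2(s)$. In the same way, if $c_1\e^{-\nu(j+1)}<s<c_1\e^{-\nu j}$, then $\psi_{n,1}(s)=-x_{2n+2j+1}/A\to\psi_1(s)$.

If $c_1=0$, fix $s>0$ and $j\in\mathbb Z$. For large $n$ we have $P(X\le-x_{2n+2j+1})=p_{n+j}^-<s/k$, so that $-x_{2n+2j+1}/A\le\psi_{n,1}(s)\le Q(1/2)/A$. Letting $n\to\infty$ and then $j\to-\infty$ gives $\psi_{n,1}(s)\to0$.

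\medskip
\emph{Step} 2 (a dominating function): We show that for each $\rho\in(0,1/\alpha)$ there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{e:dom}
|\psi_{n,i}(s)|\le Cs^{-\rho},\qquad s\ge1,\ i=1,2.
\end{equation}
Let
\[
G_m=P(W_q\ge2m),\qquad y_m=\max_{l\le2m+1}|x_l|,\qquad v_m=G_m^\rho\,y_m.
\]
Given $0<s<k/2$, choose $m\ge0$ with $G_{m+1}<s/k\le G_m$. Since $P(|X|>y_m)\le G_{m+1}<s/k$, we have $-y_m\le Q(s/k)\le Q(1-s/k)\le y_m$. Hence
\begin{equation}\label{e:basic}
|\psi_{n,i}(s)|\le y_m/A\le s^{-\rho}\,k^\rho v_m/A.
\end{equation}
Now $G_m\sim(1+c_1)p_m^+$, and $y_m=x_{2m+1}$ for large $m$. Therefore
\begin{equation}\label{e:ratio}
v_{m+1}/v_m\to\e^{2\beta(1-\rho\alpha)}.
\end{equation}
This limit exceeds $1$, so $v_m$ ultimately increases to infinity. Fix an integer $J$ with $(1+c_1)\e^{-\nu J}<1$. For large $n$ we then have both $kG_{n+J}<1$ and $v_{n+J}=\max_{l\le n+J}v_l$. If $s\ge1$, then $G_m\ge1/k>G_{n+J}$, so $m<n+J$ and
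\[
k^\rho v_m/A\le(kG_{n+J})^\rho\,y_{n+J}/A\le x_{2n+2J+1}/A.
\]
The right-hand side is bounded by \eqref{e:limits}. This proves \eqref{e:dom}.

\medskip
\emph{Step} 3 (passing to the limit): Since $\alpha<2$, we can use \eqref{e:dom} with $1/2<\rho<\min(1,1/\alpha)$. Fix $t\in\mathbb R$ and put
\[
z_n=E\e^{\ii tX/A}-1=\int_0^1\bigl(\e^{\ii tQ(u)/A}-1\bigr)\dd u.
\]
Split this integral and the one in \eqref{e:B} at $u=1/2$, and substitute $u=s/k$ and $u=1-s/k$ in the two halves. This gives
\begin{equation}\label{e:zB}
kz_n=\int_0^\infty\bigl(\e^{\ii t\psi_{n,1}}-1+\e^{-\ii t\psi_{n,2}}-1\bigr)\dd s,\qquad
\frac BA=\int_1^\infty(\psi_{n,1}-\psi_{n,2})\dd s.
\end{equation}
With $H(x,s)=\e^{\ii tx}-1-\ii tx1_{\{s>1\}}$, it follows that
\[
kz_n-\ii tB/A=\int_0^\infty\bigl\{H(\psi_{n,1}(s),s)+H(-\psi_{n,2}(s),s)\bigr\}\dd s.
\]
The integrand has modulus at most $4$ for $s\le1$. For $s>1$ it has modulus at most $C^2t^2s^{-2\rho}$, by \eqref{e:dom} and $|\e^{\ii y}-1-\ii y|\le y^2/2$. By Step 1 and dominated convergence,
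\[
kz_n-\ii tB/A\to\Psi(t):=\int_0^\infty\bigl\{H(\psi_1(s),s)+H(-\psi_2(s),s)\bigr\}\dd s.
\]
Also, \eqref{e:zB} and \eqref{e:dom} give $|kz_n|\le4+2C|t|\int_1^ks^{-\rho}\dd s=O(k^{1-\rho})$, so $k|z_n|^2=O(k^{1-2\rho})\to0$. The characteristic function of the normalized sum is therefore
\[
(1+z_n)^k\e^{-\ii tB/A}=\exp\bigl\{kz_n-\ii tB/A+O(k|z_n|^2)\bigr\}\to\e^{\Psi(t)}.
\]

To identify $\Psi$, write
\[
H(x,s)=\Bigl(\e^{\ii tx}-1-\frac{\ii tx}{1+x^2}\Bigr)
+\ii t\Bigl(\frac{x}{1+x^2}1_{\{s\le1\}}-\frac{x^3}{1+x^2}1_{\{s>1\}}\Bigr).
\]
By \eqref{e:psi}, each atom of $\Lambda$ is the value of $\psi_1$ or $-\psi_2$ on an interval whose length is the mass of that atom. So the first term contributes to $\Psi(t)$ the integral in \eqref{e:LK}. The second term is odd in $x$ and contributes $\ii t(\Theta(\psi_1)-\Theta(\psi_2))=\ii\eta t$. Thus $\Psi=\log\widehat\mu$, and \eqref{e:conv} follows from the continuity theorem.
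\end{proof}

The theorem is now proved. The same estimates also give Proposition 3.2 of \cite{CP}, which simplifies the centering when $\alpha\ne1$.

\begin{proposition}\label{p:center}
Assume the conditions of Theorem~\ref{t:main}. If $0<\alpha<1$, then
\[
\frac1{A_{k_n}}\sum_{j=1}^{k_n}X_j\stackrel{d}{\to}Y+\zeta,\qquad \zeta=\int_1^\infty(\psi_1-\psi_2)\dd s.
\]
If $1<\alpha<2$, then $E|X|<\infty$ and
\[
\frac1{A_{k_n}}\Biggl\{\sum_{j=1}^{k_n}X_j-k_nEX\Biggr\}\stackrel{d}{\to}Y+\zeta,\qquad \zeta=-\int_0^1(\psi_1-\psi_2)\dd s.
\]
\end{proposition}

\begin{proof}
\emph{Case} $0<\alpha<1$: Take $\rho\in(1,1/\alpha)$ in \eqref{e:dom}. Dominated convergence in \eqref{e:zB} gives $B/A\to\zeta$.

\emph{Case} $1<\alpha<2$: The relations \eqref{e:basic} and \eqref{e:ratio} hold for every $\rho>0$. Take $\rho\in(1/\alpha,1)$, so that $v_m$ is ultimately decreasing. If $s\le1$, then $s/k\le p_n^+\le G_n$, so $m\ge n$ in \eqref{e:basic}. For large $n$, therefore,
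\[
|\psi_{n,i}(s)|\le s^{-\rho}(kG_n)^\rho\,x_{2n+1}/A\le C's^{-\rho},\qquad 0<s\le1.
\]
In particular $Q$ is integrable, that is, $E|X|<\infty$. By dominated convergence,
\[
\frac{kEX-B}{A}=\int_0^1(\psi_{n,1}-\psi_{n,2})\dd s\to-\zeta.\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{e:psi}, both integrals for $\zeta$ reduce to geometric series. With $\theta=\e^{2\beta-\nu}$, both equal $(1-\e^{-\nu})/(\theta-1)$ if $c_1=0$. If $c_1>0$ and $l=\lceil\nu^{-1}\log c_1\rceil$, both equal
\[
\frac{1-\e^{-\nu}}{\theta-1}\bigl(1-c_1\e^\beta\theta^{l-1}\bigr)-\e^{\beta(2l-1)}\bigl(c_1\e^{-\nu(l-1)}-1\bigr),
\]
which is the constant found in \cite{CP}.
\end{remark}

\section{Application to sampling of finite point processes}\label{s:appl}

For completeness, we deduce the limit theorem for the estimator \eqref{e:est}, following \cite[Theorem 4.1]{CP}. Fix $w\ge1$ and $q\in(0,1/2)$, and set
\begin{equation}\label{e:choice}
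\beta=\log(q^{-1}-1),\qquad L(\e^m)=\binom mw(1-q)^{-w}.
\end{equation}

\begin{theorem}\label{t:sampling}
Suppose that $W_q=\operatorname{Bin}(W,q)$ satisfies the conditions of Theorem~\ref{t:main}, with $\beta$ and $L$ as in \eqref{e:choice}. Put $d_N=k_n/A_{k_n}$ for $N=k_n$. Along these sample sizes,
\begin{align*}
d_N\widehat f_W(w)&\stackrel{d}{\to}(-1)^w(Y+\zeta)&&\text{if }0<\alpha<1,\\
d_N\bigl(\widehat f_W(w)-f_W(w)\bigr)&\stackrel{d}{\to}(-1)^w(Y+\zeta)&&\text{if }1<\alpha<2.
\end{align*}
\end{theorem}

\begin{proof}
The summands in \eqref{e:est} are independent copies of $(-1)^wX$, so Proposition~\ref{p:center} applies. For $v\ge w$,
\[
E\bigl((-1)^wX\mid W=v\bigr)=\binom vw(1-q)^{v-w}\sum_{s=w}^v\binom{v-w}{s-w}(-1)^{s-w}=1_{\{v=w\}},
\]
and $X=0$ when $W<w$. If $\alpha>1$, then $X$ is integrable, and hence $(-1)^wEX=f_W(w)$.
\end{proof}

\begin{example}
Suppose that $P(W_q=s+1)/P(W_q=s)\to c_q\in(0,1)$. Comparison with a geometric series gives
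\[
p_m^+\sim\frac{P(W_q=2m)}{1-c_q^2},\qquad p_m^-\sim\frac{P(W_q=2m+1)}{1-c_q^2}.
\]
So \eqref{e:hyp} holds with $\nu=2\log(1/c_q)$ and $c_1=c_q$. For instance, if $f_W(v)=(1-c)c^{v-1}$, $v\ge1$, then $P(W_q=s)$ is proportional to $c_q^s$ for $s\ge1$, where $c_q=cq/(1-c(1-q))$. In this case $\alpha<2$ exactly when $c>q/(1-q)$, as in \cite{CP}.
\end{example}

\end{document}
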